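\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The van der Corput bound for squares]{A short proof of the van der Corput bound for squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L07; Secondary 11B30, 42A05}
\keywords{Van der Corput property, perfect squares, non-negative trigonometric polynomials, difference sets}

\begin{abstract}
We give a short proof of Slijep\v{c}evi\'{c}'s bound $O((\log n)^{-1/3})$ for the van der Corput property of the perfect squares. The required cosine polynomial is built by repeating a single step, which roughly halves the free coefficient. The only tools are the Cauchy--Schwarz inequality and the sum of a geometric progression. With Chebyshev's estimate added, the same construction gives $O((\log n)^{-1/2})$. All the coefficients are non-negative.
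\end{abstract}

\maketitle

\section{Introduction}

A set $D$ of positive integers is a \textit{van der Corput set} if a real sequence $(x_k)$ must be uniformly distributed mod $1$ as soon as $(x_{k+d}-x_k)$ is so for every $d\in D$. The notion is due to Kamae and Mend\`{e}s France \cite{KMF}. They proved that the perfect squares form such a set, and that this implies the theorem of Furstenberg \cite{Fur} and S\'{a}rk\"{o}zy \cite{Sar} on square differences in sets of positive upper density.

The property is equivalent to $\gamma(n)\to0$, where $\gamma(n)$ is the least free coefficient of a non-negative cosine polynomial which equals $1$ at the origin and has its non-zero frequencies in $D\cap[1,n]$ (\cite{Mon}, \cite{Ruz}). Ruzsa and Montgomery asked for a rate of decay in the case of the squares. The first published answer was Slijep\v{c}evi\'{c}'s bound $\gamma(n)=O((\log n)^{-1/3})$ in \cite{Sli}. Its proof combines an evaluation of the leading term of quadratic Weyl sums, a system of weights constructed prime by prime, and an average over Dirichlet approximations at many scales.

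Recently Fan and Lott \cite{FL} proved the far stronger estimate $\gamma(n)\leq\exp(-c\sqrt{\log n\log\log n})$ for large $n$, and showed that it is sharp up to the value of $c$. They use signed weights defined by M\"{o}bius inversion, estimates of divisor sums and Gauss sums, and Poisson summation near rational points.

In this note we deduce Slijep\v{c}evi\'{c}'s theorem from one recursive inequality. We need no Gauss sums, no Weyl inequality, no Dirichlet approximation and no facts about primes. The results are stated in Section 2, and the complete proof occupies Sections 3 and 4. In Section 5 we change one parameter and obtain the exponent $1/2$.

\section{Definitions and the main result}

We write $e(x)=\exp(2\pi ix)$, and $\Vert x\Vert$ for the distance from $x$ to $\mathbb{Z}$. Let $Q_n$ be the set of perfect squares in $\{1,\dots,n\}$. The class $\mathcal{T}(Q_n)$ consists of the real cosine polynomials
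\begin{equation*}
T(x)=a_0+\sum_{d\in Q_n}a_d\cos(2\pi dx)
\end{equation*}
with $T(0)=1$ and $T(x)\geq0$ for all $x$. Those whose coefficients are all non-negative form the subclass $\mathcal{T}^+(Q_n)$. We put
\begin{equation*}
\gamma(n)=\inf_{T\in\mathcal{T}(Q_n)}a_0,\qquad
\gamma^+(n)=\inf_{T\in\mathcal{T}^+(Q_n)}a_0.
\end{equation*}
Both functions are non-increasing, and $\gamma\leq\gamma^+\leq1$, since $T=1$ is allowed. Our aim is the following result of \cite{Sli}.

\begin{theorem}[Slijep\v{c}evi\'{c}]\label{t:main}
For $n\geq2$ we have $\gamma(n)\leq\gamma^+(n)=O((\log n)^{-1/3})$.
\end{theorem}

Here is the idea. Let $L$ be divisible by all small integers, and let $S(x)$ be a very long average of exponentials $e(k^2x)$. Then $S(x)$ is small unless $L^2x$ is extremely close to an integer. At those exceptional points, a given $T\in\mathcal{T}^+(Q_n)$ satisfies $T(L^2x)\approx1$, which pays for the trivial bound $\Re S(x)\geq-1$. Hence
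\begin{equation}\label{r:idea}
\tfrac12\bigl(T(L^2x)+\Re S(x)\bigr)
\end{equation}
is almost non-negative everywhere. Its frequencies are again squares, and its free coefficient is half that of $T$. We never have to find out how $S$ behaves near a rational with a small denominator.

Several ingredients come from earlier work. Dilation by a highly divisible number goes back to \cite{KMF}. Iterating (\ref{r:idea}) produces a combination of dilated Weyl sums with geometric weights, and such combinations are the basis of \cite{Sli}. Lyall's proof of S\'{a}rk\"{o}zy's theorem \cite[Section 2.2]{Lya} rests on the dichotomy that $S(x)$ is small or $L^2x$ is nearly an integer, which he derives by the circle method. We get a crude form of it from van der Corput's differencing, building the shifts into the sum as Green, Tao and Ziegler do in \cite{GTZ}. What we add is the recursion (\ref{r:idea}), and the observation that the crude form suffices for it.

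The recursion in fact gives more.

\begin{theorem}\label{t:half}
For $n\geq2$ we have $\gamma^+(n)=O((\log n)^{-1/2})$.
\end{theorem}

As reported in \cite[Sections 1, 2]{Sli}, Ruzsa announced this bound for $\gamma$ without publishing a proof, and he showed that $\gamma^+(n)\gg(\log n)^{-1}$. Thus the estimate of Fan and Lott, which supersedes both theorems for $\gamma$, does not hold for $\gamma^+$. We know of no earlier proof of Theorem \ref{t:half}.

\section{Construction of the polynomial}

Let $H\geq2$ and $M\geq1$ be integers, and let $L$ be a positive common multiple of $1,\dots,H$. We work with the average
\begin{equation}\label{r:S}
S(x)=\frac{1}{MH}\sum_{k=1}^{M}\sum_{h=1}^{H}e\bigl((k+h)^2x\bigr).
\end{equation}
Clearly $S(0)=1$ and $|S(x)|\leq1$. We need just one more fact about $S$, whose short proof is given in Section 4.

\begin{proposition}\label{p:sum}
If $L^2x$ is not an integer, then
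\begin{equation*}
|S(x)|^2\leq\frac1H+\frac{L^2}{4M\Vert L^2x\Vert}.
\end{equation*}
\end{proposition}

We can now make the step (\ref{r:idea}) precise.

\begin{proposition}\label{p:step}
For all integers $n\geq1$, $H\geq2$ and every positive common multiple $L$ of $1,\dots,H$,
\begin{equation*}
\gamma^+\bigl(n^2(HL)^5\bigr)\leq\tfrac12\gamma^+(n)+H^{-1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $T\in\mathcal{T}^+(Q_n)$ have free coefficient $a_0$. Put $\delta=H^{-1/2}$, take $M=nH^2L^2$ in (\ref{r:S}), and define
\begin{equation*}
U(x)=T(L^2x)+\Re S(x)+2\delta.
\end{equation*}
We claim that $U(x)\geq0$ for all $x$.

If $\Vert L^2x\Vert\geq1/(4nH)$, Proposition \ref{p:sum} gives $|S(x)|^2\leq2/H$. Hence $\Re S(x)\geq-2\delta$, and the claim follows from $T\geq0$.

If $\Vert L^2x\Vert<1/(4nH)$, then for every integer $0\leq d\leq n$,
\begin{equation*}
\cos(2\pi dL^2x)\geq1-2\pi d\Vert L^2x\Vert\geq1-\frac{\pi}{2H}\geq1-2\delta.
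\end{equation*}
The coefficients of $T$ are non-negative and sum to $1$, so $T(L^2x)\geq1-2\delta$. Now the claim follows from $\Re S(x)\geq-1$.

The coefficients of $U$ are non-negative. Its non-zero frequencies are among the squares $dL^2$, $d\in Q_n$, and $(k+h)^2$. As $HL\geq4$, they are at most $(2M)^2=4n^2(HL)^4\leq N$, where $N=n^2(HL)^5$. Therefore $U/U(0)\in\mathcal{T}^+(Q_N)$, and its free coefficient is
\begin{equation*}
\frac{a_0+2\delta}{2+2\delta}\leq\frac{a_0}{2}+\delta.
\end{equation*}
It remains to take the infimum over $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n_0=1$, and for $j\geq1$ let
\begin{equation}\label{r:def}
H_j=3^j,\qquad L_j=H_j!,\qquad n_j=n_{j-1}^2(H_jL_j)^5.
\end{equation}
By Proposition \ref{p:step}, $\gamma^+(n_j)\leq\frac12\gamma^+(n_{j-1})+3^{-j/2}$. Since $4\sqrt3+1<8$, induction gives
\begin{equation}\label{r:decay}
\gamma^+(n_j)\leq8\cdot3^{-j/2}\qquad(j\geq0).
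\end{equation}
From $H\cdot H!\leq H^H\leq\exp(H^{3/2})$ we get $\log n_j\leq2\log n_{j-1}+5\cdot3^{3j/2}$. Since $3^{3/2}>4$, induction gives $\log n_j\leq10\cdot3^{3j/2}$.

Given $n\geq2$, choose $j\geq0$ with $n_j\leq n<n_{j+1}$. Then $\log n\leq10\cdot3^{3(j+1)/2}$, and so
\begin{equation*}
\gamma^+(n)\leq\gamma^+(n_j)\leq8\cdot3^{-j/2}\leq8\sqrt3\,\Bigl(\frac{10}{\log n}\Bigr)^{1/3}.\qedhere
\end{equation*}
\end{proof}

\section{The exponential sum estimate}

\begin{proof}[Proof of Proposition \ref{p:sum}]
We apply the Cauchy--Schwarz inequality in $k$ and expand the square. As $(k+h)^2-(k+h')^2=2(h-h')k+h^2-(h')^2$, we obtain
\begin{align*}
|S(x)|^2&\leq\frac1M\sum_{k=1}^{M}\biggl|\frac1H\sum_{h=1}^{H}e\bigl((k+h)^2x\bigr)\biggr|^2\\
&\leq\frac{1}{MH^2}\sum_{h,h'=1}^{H}\biggl|\sum_{k=1}^{M}e\bigl(2(h-h')kx\bigr)\biggr|.
\end{align*}
The pairs with $h=h'$ contribute $1/H$. For any other pair put $q=2|h-h'|$. Both $2$ and $|h-h'|$ divide $L$, so $L^2/q$ is an integer, and it is at most $L^2/2$. Hence $0<\Vert L^2x\Vert\leq\frac12L^2\Vert qx\Vert$. Summing the geometric progression, we find that
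\begin{equation*}
\biggl|\sum_{k=1}^{M}e(\pm qkx)\biggr|\leq\frac{1}{|\sin\pi qx|}\leq\frac{1}{2\Vert qx\Vert}\leq\frac{L^2}{4\Vert L^2x\Vert}.
\end{equation*}
There are fewer than $H^2$ such pairs, and the proposition follows.
\end{proof}

Theorem \ref{t:main} is now fully proved.

\section{Proof of Theorem \protect\ref{t:half}}

To improve the exponent, we replace $H!$ by the least common multiple $K(H)$ of $1,\dots,H$. We include the classical proof of the bound we need.

\begin{lemma}[Chebyshev]\label{l:lcm}
For every integer $H\geq1$ we have $K(H)\leq16^H$.
\end{lemma}

\begin{proof}
A prime has at most one power in $(m,2m]$, and $K(2m)/K(m)$ is the product of the primes $p$ which have such a power $p^a$. The exponent of such a $p$ in $\binom{2m}{m}$ is $\sum_{i\geq1}(\lfloor2m/p^i\rfloor-2\lfloor m/p^i\rfloor)$. Here all terms are non-negative, and the term $i=a$ equals $1$. Thus $K(2m)/K(m)\leq\binom{2m}{m}\leq4^m$, which gives $K(2^r)\leq4^{2^r}$. Now choose $r$ with $H\leq2^r<2H$.
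\end{proof}

Take $L_j=K(H_j)$ in (\ref{r:def}). The bound (\ref{r:decay}) holds as before. By Lemma \ref{l:lcm} we have $\log(H_jL_j)\leq4H_j$, so $\log n_j\leq2\log n_{j-1}+20\cdot3^j$, and by induction $\log n_j\leq60\cdot3^j$. If $n\geq2$ and $n_j\leq n<n_{j+1}$, then $\log n\leq180\cdot3^j$, and
\begin{equation*}
\gamma^+(n)\leq8\cdot3^{-j/2}\leq8\Bigl(\frac{180}{\log n}\Bigr)^{1/2}.
\end{equation*}
This proves Theorem \ref{t:half}.

\end{document}
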